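\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\def\qed{\ \ \rule{0.5em}{2ex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bw}{\boldsymbol{w}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Multi-prioritarian social evaluation\\ under ordinary continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyagishima, Uchida, and Yoshida (2026) characterize multi-prioritarian criteria under a closure condition on an infinite-dimensional cone.
We give a characterization that uses only standard axioms.
A criterion is multi-prioritarian, with the same evaluation functions in all societies, if and only if it is impartial, efficient, equitable, continuous in the ordinary sense, and invariant to duplicating the population and to adding unconcerned individuals.
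Uniqueness holds without any finiteness assumption.
We also give characterizations for a fixed society, and show that the first result fails under every bound on population size.
A criterion can then be multi-prioritarian on every bounded range of utilities and still agree with no evaluation function.
\end{abstract}

\section{Introduction}

People who agree that benefits to the worse off matter more may disagree about how much more they matter.
One response is to describe each view by an increasing concave function of individual utility, and to accept a social comparison only if the sum of transformed utilities supports it under every view.
\citet{MUY} call the resulting incomplete ranking a \textit{multi-prioritarian criterion}.
They characterize it by Separability, Impartiality, Strong Pareto, and Pigou--Dalton, under a maintained hypothesis called \textit{Continuous Divisible Completion}.

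That hypothesis concerns the weak closure of a cone of signed measures, most of which do not correspond to comparisons in the society under study.
Its authors point out that it is not a behavioral continuity axiom.
By contrast, the characterization of complete prioritarian orderings uses only ordinary continuity \citep{Debreu1959,Maskin1978}.
We ask whether ordinary continuity can also support the incomplete theory.
The answer depends on whether population size is bounded.

When societies of all finite sizes are considered, the answer is positive.
We replace Continuous Divisible Completion by closedness of upper contour sets and two familiar population axioms, Existence Independence and Replication Invariance.
Together with Impartiality, Strong Pareto, and Pigou--Dalton, these are necessary and sufficient for a representation by a single family of evaluation functions.
Neither population axiom can be dropped.
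The family is unique up to the closed cone it generates, which removes the finite-generation hypothesis from the earlier uniqueness result.

When population size is bounded, the answer is negative in a strong sense.
For every bound, we construct a criterion that is multi-prioritarian on each bounded range of utilities but is not contained in any prioritarian ordering.
It is continuous and satisfies every cancellation condition.
Hence no axioms that can be checked on bounded ranges characterize multi-prioritarian criteria in a fixed society.
We identify what has to be added.
A robust form of cancellation is necessary and sufficient.
If absolute priority to the worse off is excluded, plain cancellation and ordinary continuity are enough, and they characterize the criteria with a compact representing family.
Even in that case, no finite part of the cancellation condition suffices.

Sections 2 and 3 give the model and the axioms.
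Section 4 contains the main characterization and the uniqueness result.
Section 5 treats fixed societies, and Section 6 reviews related work.
Proofs are collected in two appendices.

\section{The model}

We use the framework of \citet{MUY}.
A \textit{society} is a finite set of at least two individuals drawn from a countably infinite pool, and $\mathcal N$ is the set of societies.
Allocations for $N\in\mathcal N$ are the vectors in $X_N=\R^N$.
A \textit{social criterion} $\boldsymbol{\succsim}=(\succsim_N)_{N\in\mathcal N}$ specifies a quasi-ordering, that is, a reflexive and transitive relation, on each $X_N$.
We write $(\bx,\bz)$ for the concatenation of allocations to disjoint groups, and $\bx^\pi$ for the allocation obtained by relabeling individuals through a bijection $\pi$.

An \textit{evaluation function} is a continuous, strictly increasing, concave function $g:\R\to\R$.
A nonempty family $\mathcal G$ of evaluation functions defines, on each $X_N$, the relation
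\[
 \bx\succsim_{\mathcal G}\by
 \Longleftrightarrow
 \sum_{i\in N}g(x_i)\geq\sum_{i\in N}g(y_i)\ \text{ for all }g\in\mathcal G.
\]
If this relation equals $\succsim_N$, then $\mathcal G$ \textit{represents} $\succsim_N$, and $\succsim_N$ is \textit{multi-prioritarian}.
If the two relations coincide on $S^N$, where $S\subseteq\R$, we say that $\succsim_N$ is \textit{multi-prioritarian on $S$}.
A function $g$ \textit{agrees with} $\succsim_N$ if $\bx\succsim_N\by$ implies $\sum_i g(x_i)\geq\sum_i g(y_i)$.

Let $\mathcal E_0$ be the vector space of finitely supported signed measures on $\R$ with total mass zero.
With $\delta_t$ the unit mass at $t$, put $\mu_{\bx}=\sum_{i\in N}\delta_{x_i}$ and
\[
 D_N=\{\mu_{\bx}-\mu_{\by}\mid\bx,\by\in X_N\},
 \qquad
 P_N=\{\mu_{\bx}-\mu_{\by}\mid\bx\succsim_N\by\}.
\]
Let $P_N^c$ consist of the finite nonnegative rational combinations of elements of $P_N$.
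Finally, for $a\in\R$ and $h>0$, the measure
\[
 \Delta(a,h)=\delta_{a+h}-\delta_a
\]
records a gain of $h$ to one individual at utility level $a$.

\section{Axioms}

We begin with the four axioms of \citet{MUY}.
A social criterion satisfies an axiom stated for one society if each $\succsim_N$ does.

\begin{description}
\item[Separability.]
If $K\subseteq N$, $\bx,\by\in\R^K$, and $\bz,\bw\in\R^{N\setminus K}$, then $(\bx,\bz)\succsim_N(\by,\bz)$ implies $(\bx,\bw)\succsim_N(\by,\bw)$.
\item[Impartiality.]
If $\pi$ permutes $N$, then $\bx\sim_N\bx^\pi$ for all $\bx\in X_N$.
\item[Strong Pareto.]
If $\bx\geq\by$ and $\bx\neq\by$, then $\bx\succ_N\by$.
\item[Pigou--Dalton.]
If $\bx$ and $\by$ differ only for individuals $i$ and $j$, and $x_i=y_i+t\leq y_j-t=x_j$ with $t>0$, then $\bx\succsim_N\by$.
\end{description}

Their Proposition 1 shows that these axioms hold exactly when each $\succsim_N$ is multi-prioritarian, provided that the following condition is assumed.
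\begin{description}
\item[Continuous Divisible Completion.]
$\overline{P_N^c}\cap D_N=P_N$, the closure being taken in the weak topology $\sigma(\mathcal E_0,C(\R))$.
\end{description}

Our only continuity requirement refers to the Euclidean topology within a society.
\begin{description}
\item[Continuity.]
For each $\by\in X_N$, the set $\{\bx\in X_N\mid\bx\succsim_N\by\}$ is closed.
\end{description}

The last two axioms relate the rankings of different societies.
Neither compares allocations of different sizes.
The first is the same-number part of the axiom of that name in \citet{BBD2005}.
\begin{description}
\item[Existence Independence.]
For all societies $N\subseteq M$, all $\bx,\by\in X_N$, and all $\bz\in\R^{M\setminus N}$,
\[
 \bx\succsim_N\by\Longleftrightarrow(\bx,\bz)\succsim_M(\by,\bz).
\]
\end{description}
Thus it does not matter whether people unaffected by a choice are counted as members of society.
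This implies Separability: add one new unconcerned individual and then delete $N\setminus K$.

The second is a version of the population principle of \citet{Dalton1920}.
We need it only for two copies.
\begin{description}
\item[Replication Invariance.]
For all disjoint societies $N,N'$, every bijection $\pi:N\to N'$, and all $\bx,\by\in X_N$,
\[
 \bx\succsim_N\by\Longleftrightarrow(\bx,\bx^\pi)\succsim_{N\cup N'}(\by,\by^\pi).
\]
\end{description}

\section{Characterization under ordinary continuity}

We can now state the main result.

\begin{description}
\item[Proposition 1.]
For any social criterion $\boldsymbol{\succsim}$, statements (i) and (ii) are equivalent.
\begin{enumerate}
\item[(i)] There is a family $\mathcal G$ of evaluation functions that represents $\succsim_N$ for every $N\in\mathcal N$.
\item[(ii)] $\boldsymbol{\succsim}$ satisfies Impartiality, Strong Pareto, Pigou--Dalton, Continuity, Existence Independence, and Replication Invariance.
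\end{enumerate}
\end{description}

The proposition has no maintained hypothesis.
Continuous Divisible Completion becomes a consequence of the axioms, because the inequalities $\int g\,d\nu\geq0$, $g\in\mathcal G$, define a weakly closed convex cone.
So does population independence of the representing family, which \citet{MUY} assume in their Propositions 2--6.

The idea of the proof is as follows.
If $\bx\not\succsim_N\by$, we may add an unconcerned individual at any level and, by Continuity, give her a small gain under $\bx$ without making the comparison acceptable.
We do this successively at the levels $-1,-2,\ldots$.
By Strong Pareto and Pigou--Dalton, enough copies of the gain at level $-j$ outweigh any given change above $-j$.
These gains therefore leave room in every direction between the rejected comparison and the cone of accepted ones, and the Hahn--Banach theorem applies without any topology on $\mathcal E_0$.

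\medskip\noindent
{\bf Remark 1.}
Both population axioms are needed.
Given constants $c_N>0$, put
\[
 A=\sum_{i\in N}(x_i-y_i),\qquad B=\sum_{i\in N}(e^{-y_i}-e^{-x_i}),
\]
and let $\bx\succsim_N\by$ if and only if $A\geq0$ and $B+c_NA^2\geq0$.
This relation is transitive because $(A+A')^2\geq A^2+A'^2$ for $A,A'\geq0$.
It has a closed graph and satisfies Separability, Impartiality, Strong Pareto, and Pigou--Dalton.
It satisfies Existence Independence if $c_N=1$, and Replication Invariance if $c_N=1/|N|$.

However, no $\succsim_N$ is multi-prioritarian.
Choose $\theta>1$ with $c_N(\theta-1)^2\geq4\theta$, put $s=-\log(2\theta)$, and let $\bx^h=(s-h,\theta h,0,\ldots,0)$.
Comparing $\bx^h$ with $\bx^0$ gives
\[
 A=(\theta-1)h,\qquad B=2\theta(1-e^h)+1-e^{-\theta h}\leq-\theta h.
\]
Hence $\bx^h\not\succsim_N\bx^0$ for small $h>0$.
At $h=1$ we have $B\geq-4\theta$, so $\bx^1\succsim_N\bx^0$.
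The upper contour set of $\bx^0$ is thus not convex, whereas multi-prioritarian upper contour sets are convex.

Continuity is needed as well, since the lexicographic criterion in Remark 1 of \citet{MUY} satisfies the other five axioms. \qed

\medskip\noindent
{\bf Remark 2.}
For complete orderings, Pigou--Dalton serves only to make the evaluation function concave.
Here it is also needed for additivity.
Put
\[
 F(t)=|\{i\mid x_i>t\}|-|\{i\mid y_i>t\}|,
\]
and let $\bx\succsim_N\by$ if either $F\geq0$ on $\R$ or $F\geq1$ on $[0,1)$.
The functions $F$ with this property are closed under addition, so the relation is transitive.
Impartiality, Strong Pareto, and Existence Independence are immediate, and Replication Invariance holds because $F$ is integer valued.
The graph is closed: $F$ is right-continuous, and $F(t)$ is unchanged by small perturbations of $(\bx,\by)$ whenever $t$ is not one of their coordinates.
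Yet one gain from $0$ to $1$ outweighs any number of losses from $3$ to $2$.
No strictly increasing function, concave or not, agrees with this criterion in all societies. \qed

\medskip
We turn to uniqueness.
For a family $\mathcal U$ of evaluation functions, let $\langle\mathcal U\rangle$ be the convex cone generated by $\mathcal U$ and the constant functions.
Let $\overline{\langle\mathcal U\rangle}$ be its closure under pointwise convergence.

\begin{description}
\item[Proposition 2.]
Two nonempty families $\mathcal U$ and $\mathcal V$ of evaluation functions define the same relation in every society if and only if $\overline{\langle\mathcal U\rangle}=\overline{\langle\mathcal V\rangle}$.
\end{description}

Finitely generated cones are closed, so this contains Proposition 3 of \citet{MUY}.
It also covers criteria with no finite representation, such as generalized Lorenz dominance.

\section{Fixed societies}

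We now ask what remains true when arbitrarily large societies are not available.

\subsection{Characterizations by cancellation}

Fix $N\in\mathcal N$.
By Remark 1, Separability is too weak to yield additivity under Continuity.
The usual strengthening is the following.
\begin{description}
\item[Cancellation.]
For all $\bx,\by\in X_N$, if $\mu_{\bx}-\mu_{\by}\in P_N^c$, then $\bx\succsim_N\by$.
\end{description}
In words, if some number of copies of a change has the same net effect on the distribution of utilities as a list of accepted changes, then the change is accepted.
Cancellation implies Separability and Impartiality.

Its robust form asks that a rejected change remain underivable from accepted ones after small gains are attached to it at lower and lower levels.
\begin{description}
\item[Robust Cancellation.]
If $\bx\not\succsim_N\by$, there are $h_1,h_2,\ldots>0$ such that
\[
 \mu_{\bx}-\mu_{\by}+\sum_{j=1}^r\Delta(-j,h_j)\notin P_N^c\qquad(r=1,2,\ldots).
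\]
\end{description}

\begin{description}
\item[Proposition 3.]
For a quasi-ordering $\succsim_N$ on $X_N$, statements (i)--(iii) are equivalent.
\begin{enumerate}
\item[(i)] $\succsim_N$ is multi-prioritarian.
\item[(ii)] $\succsim_N$ is the component at $N$ of some social criterion satisfying the axioms of Proposition 1.
\item[(iii)] $\succsim_N$ satisfies Strong Pareto, Pigou--Dalton, and Robust Cancellation.
\end{enumerate}
\end{description}

Applied society by society, this result allows the representing family to depend on $N$, and it yields Proposition 1 of \citet{MUY}.
Indeed, under their assumptions and by their Lemma A, a rejected difference has a weak neighborhood disjoint from $P_N^c$.
A basic neighborhood involves finitely many continuous functions, so sufficiently small $h_j$ verify Robust Cancellation.

Ordinary continuity suffices in a fixed society if we add one ethical assumption.
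\begin{description}
\item[No Absolute Priority.]
For all $s<t$, there are $\alpha,\beta>0$ such that $(s-\beta,t+\alpha,\bz)\succsim_N(s,t,\bz)$ for some pair of individuals and some allocation $\bz$ to the others.
\end{description}
The gain $\alpha$ may be as large, and the loss $\beta$ as small, as one likes.

\begin{description}
\item[Proposition 4.]
For a quasi-ordering $\succsim_N$ on $X_N$, statements (i) and (ii) are equivalent.
\begin{enumerate}
\item[(i)] $\succsim_N$ is represented by a family of evaluation functions that is compact under pointwise convergence.
\item[(ii)] $\succsim_N$ satisfies Strong Pareto, Pigou--Dalton, Continuity, Cancellation, and No Absolute Priority.
\end{enumerate}
\end{description}

In particular, this class includes every criterion with a finite representing family.

\subsection{Limits of the characterizations}

One might hope to remove No Absolute Priority from Proposition 4 at the cost of compactness, or to prove Proposition 1 using only societies up to some large size.
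Both are impossible.

\begin{description}
\item[Proposition 5.]
For every $n\geq2$, there are quasi-orderings $\succsim_N$, one for each society with $|N|\leq n$, with the following properties.
\begin{enumerate}
\item[(a)] For each bounded $S\subseteq\R$, a single family of evaluation functions represents all of them on $S$.
\item[(b)] For each $N$, no continuous strictly increasing function agrees with $\succsim_N$.
\end{enumerate}
\end{description}

By (a), these quasi-orderings have closed graphs and satisfy Separability, Impartiality, Strong Pareto, Pigou--Dalton, and Cancellation.
They also satisfy both population axioms among societies of size at most $n$.

More generally, call a condition \textit{local} if a quasi-ordering satisfies it whenever, for each bounded $S$, it coincides on $S^N$ with some quasi-ordering that satisfies it.
The example meets every local condition that is necessary for a multi-prioritarian representation.
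Therefore \textit{no collection of local conditions, finite or infinite, characterizes the multi-prioritarian quasi-orderings of a fixed society}.
Some global requirement, such as the one in Robust Cancellation, is unavoidable.

One might also hope to shorten Cancellation in Proposition 4.
For complete continuous orderings with at least three individuals, Separability and Impartiality can take its place.
Nothing comparable holds without completeness.

\begin{description}
\item[Proposition 6.]
For every $N\in\mathcal N$ and every positive integer $m$, there is a quasi-ordering $\succsim_N$ with the following properties.
\begin{enumerate}
\item[(a)] It has a closed graph and satisfies Separability, Impartiality, Strong Pareto, Pigou--Dalton, and No Absolute Priority.
\item[(b)] It is multi-prioritarian on every set of at most $m$ utility levels.
\item[(c)] No strictly increasing function agrees with it.
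\end{enumerate}
\end{description}

An instance of Cancellation that combines $\ell$ distinct accepted comparisons involves at most $2|N|(\ell+1)$ utility levels.
Hence Proposition 4 fails under any bound on $\ell$, even one that depends on $N$.

\section{Related Literature}

The closest paper is \citet{MUY}, from which we take the model, the multi-prioritarian criterion, and the use of counting measures.
They note that their completion condition is stronger than closedness of the graph.
Proposition 5 shows that a gap remains even when the algebraic part of their condition is imposed in full.
\citet{Borie2016} obtains additive representations of quasi-orderings from solvability conditions, which \citet{MUY} show to exclude disagreement about inequality aversion.
\citet{Pivato2013} represents incomplete comparisons of changes by families of utility functions with values in linearly ordered abelian groups.
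Our representations are real valued and use no solvability.

Representing an incomplete preference by the dual of a cone is standard in decision theory.
\citet{DMO2004} do so for lotteries on a compact metric space, assuming closedness under weak convergence of lotteries.
Proposition 2 adapts their uniqueness argument.
\citet{MMT2021}, building on work of Klee, show that mixture continuity suffices on a mixture space when countably many preference differences dominate all others.
Lemma C below uses their idea, with the gains $\Delta(-j,h_j)$ as the dominating differences.
\citet{Fritz2017} studies the passage from ordered commutative monoids to Archimedean ordered vector spaces, which in general enlarges the order.
Our setting has no mixtures and assumes no Archimedean property.
The content of Proposition 1 is that, under its axioms, this passage adds no comparisons.
Remark 2 shows that this depends on the equity axiom.

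Cancellation conditions go back to \citet{KPS1959} and \citet{Scott1964}.
The form used here, in which the derived comparison may be repeated, is that of \citet{RiosInsua1992} and \citet{AlonLehrer2014} for incomplete likelihood relations; see also \citet{HHI2016}.
No Absolute Priority is in the spirit of the Minimal Aggregation axiom of \citet{FT2010}.

Proposition 6 belongs to a line of non-axiomatizability results that starts with \citet{ScottSuppes1958} for finite structures.
Our example is continuous and monotone on a Euclidean space, where completeness would restore a finite axiomatization.
Its construction is a real-valued relative of the graph contradictions of \citet{Tseitin1968}.
The extension property in the proof of Proposition 5 is modeled on the existential pebble games of \citet{KV1995}.

\section{Appendix A: Proofs of Results in Section 4}

We begin with four lemmas.
The first is a variable-population version of Lemma A of \citet{MUY}.

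\begin{description}
\item[Lemma A.]
Assume Impartiality and Existence Independence.
If $\bx,\by\in X_N$ and $\bx',\by'\in X_{N'}$ satisfy $\mu_{\bx}-\mu_{\by}=\mu_{\bx'}-\mu_{\by'}$, then $\bx\succsim_N\by$ if and only if $\bx'\succsim_{N'}\by'$.
\end{description}

\noindent{\it Proof.}
Suppose first that $N$ and $N'$ are disjoint, and let $M=N\cup N'$.
The allocations $(\bx,\by')$ and $(\by,\bx')$ have the same counting measure, so they are indifferent.
Hence
\[
 \bx\succsim_N\by
 \Longleftrightarrow(\bx,\by')\succsim_M(\by,\by')
 \Longleftrightarrow(\by,\bx')\succsim_M(\by,\by')
 \Longleftrightarrow\bx'\succsim_{N'}\by'.
\]
In general, pass through a copy of the pair $\bx,\by$ in a society disjoint from both $N$ and $N'$. \qed

\medskip
Call $Q\subseteq\mathcal E_0$ \textit{admissible} if it is closed under addition and contains
\begin{equation}\label{eq:basic}
 0,\qquad \Delta(a,h),\qquad \Delta(a,h)-\Delta(b,h)\qquad(a<b,\ h>0).
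\end{equation}
Under Strong Pareto and Pigou--Dalton, all these measures lie in $P_N$.
For the last one, transfer $\min\{h,b-a\}$ from an individual at $b+h$ to one at $a$.
Let $\mathcal E_\Z=\bigcup_N D_N$, which is the set of elements of $\mathcal E_0$ with integer coefficients.

\begin{description}
\item[Lemma B.]
Let $Q$ be admissible, let $h>0$, and let $\nu\in\mathcal E_0$ be supported in $[a,\infty)$.
If $\nu\in\mathcal E_\Z$ or $Q$ is a convex cone, then $k\Delta(a,h)+\nu\in Q$ for all sufficiently large integers $k$.
\end{description}

\noindent{\it Proof.}
If $s,t\geq a$ and $k$ is a positive integer with $s+kh\geq t$, then
\[
 k\Delta(a,h)+\delta_s-\delta_t
 =\sum_{j=0}^{k-1}\bigl(\Delta(a,h)-\Delta(s+jh,h)\bigr)+(\delta_{s+kh}-\delta_t)\in Q.
\]
The measure $\nu$ is a nonnegative combination of such differences $\delta_s-\delta_t$, with integer weights if $\nu\in\mathcal E_\Z$.
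Take the corresponding combination of the displayed measures and add a nonnegative multiple of $\Delta(a,h)$. \qed

\medskip
For an admissible convex cone $C$, let $C^*$ be the set of all functions $g:\R\to\R$ with $\int g\,d\eta\geq0$ for every $\eta\in C$.
Say that $\nu\in\mathcal E_0$ is \textit{robustly outside} $C$ if there are $h_1,h_2,\ldots>0$ with $\nu+\sum_{j=1}^r\Delta(-j,h_j)\notin C$ for all $r\geq1$.

\begin{description}
\item[Lemma C.]
Let $C$ be an admissible convex cone.
\begin{enumerate}
\item[(a)] Every $g\in C^*$ is continuous, nondecreasing, and concave.
\item[(b)] $\nu$ is robustly outside $C$ if and only if $\int g\,d\nu<0$ for some $g\in C^*$.
\item[(c)] If every $-\Delta(a,h)$ is robustly outside $C$, the function in (b) can be chosen to be an evaluation function.
\end{enumerate}
\end{description}

\noindent{\it Proof.}
(a) By \eqref{eq:basic}, $g$ is nondecreasing and $g(a+h)-g(a)$ is nonincreasing in $a$.
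Thus $g$ is midpoint concave and, for every positive integer $k$,
\[
 0\leq g(t+1/k)-g(t)\leq g(t)-g(t-1/k)\leq\frac{g(t)-g(t-1)}{k}.
\]
So $g$ is continuous, and hence concave.

(b) Given $g\in C^*$ with $\int g\,d\nu<0$, use continuity to choose $h_j>0$ with $\sum_{j\geq1}(g(-j+h_j)-g(-j))<-\int g\,d\nu$.
These numbers show that $\nu$ is robustly outside $C$.

Conversely, let $h_1,h_2,\ldots$ be as in the definition, and put
\[
 E_r=\sum_{j=1}^r\Delta(-j,h_j),\qquad U=\bigcup_{r\geq1}(E_r-C).
\]
Since $E_{r+1}-E_r\in C$, this is an increasing union of convex sets, so $U$ is convex.
It contains $-C$ because $E_1\in C$, and it does not contain $-\nu$.
If $\eta\in\mathcal E_0$ is supported in $[-r,\infty)$, Lemma B gives $kE_r-\eta\in C$, and hence $\eta/k\in U$, for large $k$.
Therefore
\[
 p(\eta)=\inf\{\lambda>0\mid\eta\in\lambda U\}
\]
is a finite sublinear function on $\mathcal E_0$, with $p=0$ on $-C$ and $p(-\nu)\geq1$.
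The Hahn--Banach theorem gives a linear functional $L\leq p$ with $L(-\nu)=p(-\nu)$.
Then $L\geq0$ on $C$ and $L(\nu)<0$.
The function $g(t)=L(\delta_t-\delta_0)$ satisfies $\int g\,d\eta=L(\eta)$ on $\mathcal E_0$, as required.

(c) We use a countable weighted sum, as do \citet{MMT2021} and \citet{MUY}.
Enumerate the pairs of rationals $a_m<b_m$.
By (b), there is $g_m\in C^*$ with $g_m(a_m)<g_m(b_m)$.
The series
\[
 f=\sum_{m\geq1}\frac{2^{-m}g_m}{1+\max_{|t|\leq m}|g_m(t)|}
\]
converges pointwise.
Its sum belongs to $C^*$ and is strictly increasing.
Replace the function $g$ in (b) by $g+\varepsilon f$ with $\varepsilon>0$ small, and apply (a). \qed

\begin{description}
\item[Lemma D.]
If $\nu\in\mathcal E_\Z$ is a nonnegative real combination of $\nu_1,\ldots,\nu_m\in\mathcal E_\Z$, it is a nonnegative rational combination of them.
\end{description}

\noindent{\it Proof.}
By Carath\'eodory's theorem for cones, $\nu$ is a nonnegative combination of a linearly independent subfamily.
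The weights are the unique solution of a finite linear system with integer coefficients, so they are rational. \qed

\medskip\noindent
{\it Proof of Proposition 1.}
Each axiom in (ii) follows directly from the representation in (i).
Assume (ii), and let $P=\bigcup_NP_N$.
By Lemma A, in every society,
\begin{equation}\label{eq:P}
 \bx\succsim_N\by\Longleftrightarrow\mu_{\bx}-\mu_{\by}\in P.
\end{equation}

\textit{Step 1: $P$ is admissible.}
By \eqref{eq:P}, any two elements of $P$ arise from comparisons $\bx\succsim_N\by$ and $\bx'\succsim_{N'}\by'$ in disjoint societies.
Existence Independence gives
\[
 (\bx,\bx')\succsim_{N\cup N'}(\by,\bx')\succsim_{N\cup N'}(\by,\by').
\]
Thus $P$ is closed under addition, and we have already seen that it contains \eqref{eq:basic}.

\textit{Step 2: if $\nu\in\mathcal E_\Z\setminus P$ and $a\in\R$, then $\nu+\Delta(a,h)\notin P$ for some $h>0$.}
Write $\nu=\mu_{\bx}-\mu_{\by}$ in a society $N$ with an individual $i$ for whom $x_i=y_i=a$.
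Then $\bx\not\succsim_N\by$.
By Continuity, this remains true when $x_i$ is raised to $a+h$ with $h$ small.
Apply \eqref{eq:P}.

\textit{Step 3: if $\nu\in\mathcal E_\Z$ and $k\nu\in P$ for a positive integer $k$, then $\nu\in P$.}
For $k=2$, and hence for powers of two, this follows from Replication Invariance and \eqref{eq:P}.
For general $k$, let $\nu$ be supported in $[a,\infty)$ and fix $h>0$.
By Lemma B, there is $j$ such that $2^j\Delta(a,h)+r\nu\in P$ for $r=0,\ldots,k-1$.
Write $2^j=qk+r$ with $0\leq r<k$.
Then
\[
 2^j\bigl(\nu+\Delta(a,h)\bigr)=q(k\nu)+\bigl(2^j\Delta(a,h)+r\nu\bigr)\in P,
\]
so $\nu+\Delta(a,h)\in P$.
As $h$ was arbitrary, Step 2 gives $\nu\in P$.

\textit{Step 4: the representation.}
Let $C$ be the convex cone generated by $P$.
Lemma D and Steps 1 and 3 give $C\cap\mathcal E_\Z=P$.
Let $\nu\in\mathcal E_\Z\setminus P$.
Applying Step 2 successively with $a=-1,-2,\ldots$, we obtain $h_1,h_2,\ldots>0$ such that every measure $\nu+\sum_{j\leq r}\Delta(-j,h_j)$ lies in $\mathcal E_\Z\setminus P$.
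Hence $\nu$ is robustly outside $C$.
By Strong Pareto and \eqref{eq:P}, this applies to every $-\Delta(a,h)$.

Let $\mathcal G$ be the set of evaluation functions in $C^*$.
Its members agree with every $\succsim_N$.
By Lemma C, for every rejected comparison $\bx\not\succsim_N\by$ there is $g\in\mathcal G$ with $\sum_ig(x_i)<\sum_ig(y_i)$.
Thus $\mathcal G$ is nonempty and represents every $\succsim_N$. \qed

\medskip\noindent
{\it Proof of Proposition 2.}
For fixed $\bx,\by\in X_N$, the functions $g$ with $\sum_ig(x_i)\geq\sum_ig(y_i)$ form a pointwise closed convex cone containing the constants.
So equal closures give equal relations.

Conversely, suppose the closures differ.
By symmetry, we may assume that some $v\in\mathcal V$ lies outside $\overline{\langle\mathcal U\rangle}$.
The continuous linear functionals on the locally convex space $\R^{\R}$ are the finitely supported measures.
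By separation, one of them, say $\nu$, is nonnegative on $\langle\mathcal U\rangle$ and has $\int v\,d\nu<0$.
It vanishes on constants, so
\[
 \nu=\sum_{j=1}^{m-1}a_j(\delta_{t_{j+1}}-\delta_{t_j})\qquad\text{with }t_1<\cdots<t_m.
\]
Raise each $a_j$ slightly to a rational number.
This preserves $\int v\,d\nu<0$.
It also preserves $\int u\,d\nu\geq0$ for all $u\in\mathcal U$, since these functions are increasing.
A positive multiple of the new measure equals $\mu_{\bx}-\mu_{\by}$ in some society.
There, $\bx\succsim_{\mathcal U}\by$ but $\bx\not\succsim_{\mathcal V}\by$. \qed

\section{Appendix B: Proofs of Results in Section 5}

In the first two proofs, $C$ is the convex cone generated by $P_N$.
It is admissible under Strong Pareto and Pigou--Dalton, and Lemma D gives
\begin{equation}\label{eq:rational}
 C\cap\mathcal E_\Z=P_N^c\cap\mathcal E_\Z.
\end{equation}

\noindent
{\it Proof of Proposition 3.}
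Statement (ii) implies (i) by Proposition 1.
For the converse, use the representing family in every society.

If $\mathcal G$ represents $\succsim_N$, then Strong Pareto and Pigou--Dalton hold and $\mathcal G\subseteq C^*$.
Lemma C(b) then gives Robust Cancellation.
Finally, assume (iii).
By \eqref{eq:rational}, $\mu_{\bx}-\mu_{\by}$ is robustly outside $C$ whenever $\bx\not\succsim_N\by$.
By Strong Pareto, this includes every $-\Delta(a,h)$.
Lemma C shows that the evaluation functions in $C^*$ represent $\succsim_N$. \qed

\medskip\noindent
{\it Proof of Proposition 4.}
Let a compact family $\mathcal G$ represent $\succsim_N$.
Only No Absolute Priority needs an argument.
Given $s<t$, compactness provides $\beta\in(0,1]$ with
\[
 \beta\leq\frac{g(t+1)-g(t)}{g(s)-g(s-1)}\qquad(g\in\mathcal G).
\]
By concavity, $g(s)-g(s-\beta)\leq\beta(g(s)-g(s-1))\leq g(t+1)-g(t)$.
So the axiom holds with $\alpha=1$.

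Conversely, assume (ii).
We first show that
\begin{equation}\label{eq:unit}
 \text{for all $a\in\R$, $h>0$, and $\eta\in\mathcal E_0$,}\quad k\Delta(a,h)-\eta\in C\ \text{ for some integer }k\geq1.
\end{equation}
Choose $s<a$ with $\eta$ supported in $[s,\infty)$.
No Absolute Priority gives $\Delta(a,\alpha)-\Delta(s-\beta,\beta)\in C$ for some $\alpha,\beta>0$.
Lemma B gives positive integers $k_1,k_2$ with
\[
 k_1\Delta(s-\beta,\beta)-\eta\in C,\qquad k_2\Delta(a,h)-\Delta(a,\alpha)\in C.
\]
Thus \eqref{eq:unit} holds with $k=k_1k_2$.

Suppose $\bx\not\succsim_N\by$, and put $\nu=\mu_{\bx}-\mu_{\by}$.
By Continuity, the comparison remains rejected when some $x_i$ is raised by a small $h>0$.
By Cancellation and \eqref{eq:rational}, $\nu+\Delta(x_i,h)\notin C$.
For each $j\geq1$, use \eqref{eq:unit} to choose $k_j$ with $k_j\Delta(x_i,h)-\Delta(-j-1,1)\in C$.
Put $\ell_j=2^jk_j$ and $h_j=1/\ell_j$.
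Splitting $[-j-1,-j]$ into $\ell_j$ equal pieces and using \eqref{eq:basic} gives $\Delta(-j-1,1)-\ell_j\Delta(-j,h_j)\in C$.
Hence $2^{-j}\Delta(x_i,h)-\Delta(-j,h_j)\in C$, and so
\[
 \Delta(x_i,h)-\sum_{j=1}^r\Delta(-j,h_j)\in C\qquad(r\geq1).
\]
It follows that $\nu$ is robustly outside $C$.
By Lemma C, some $g\in C^*$ has $\int g\,d\nu<0$.

By \eqref{eq:unit}, every nonconstant member of $C^*$ is strictly increasing.
Therefore
\[
 \mathcal G=\{g\in C^*\mid g(0)=0,\ g(1)=1\}
\]
consists of evaluation functions and represents $\succsim_N$.
It is nonempty because Strong Pareto provides a rejected comparison.
It is closed in $\R^\R$, and it is pointwise bounded by \eqref{eq:unit} with $a=0$, $h=1$, and $\eta=\pm(\delta_t-\delta_0)$.
By Tychonoff's theorem, it is compact. \qed

\medskip\noindent
{\it Proof of Proposition 5.}
We construct decreasing families $\mathcal F_K$ of evaluation functions which eventually induce the same $n$-person comparisons on any given bounded range.
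For an interval $I=[a,b]$, write $g[I]=g(b)-g(a)$.

\textit{Step 1: the families.}
Put $M=4n+4$.
A \textit{chain} is a sequence $\tau=(k_0<k_1<\cdots<k_M)$ of positive integers, and its \textit{height} is $k_M$.
There are finitely many chains of each height.
List all chains in order of nondecreasing height.
To each chain $\tau$ assign $M$ intervals $T_{\tau,1},\ldots,T_{\tau,M}$, and lay all these intervals end to end, in this order, starting at $1$.
The first has length $1$.
Each interval belonging to a chain of height $k$ is followed by an interval $k$ times as long.
The intervals cover $[1,\infty)$, and $T_\tau=\bigcup_rT_{\tau,r}$ is itself an interval.

A \textit{marking} $\sigma$ selects an index $\sigma(\tau)\in\{1,\ldots,M\}$ for each chain.
Let $f_\sigma$ be the continuous function on $[0,\infty)$ that equals $t$ on $[0,1]$, is affine on each $T_{\tau,r}$, and satisfies
\[
 f_\sigma[T_{\tau,r}]=
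 \begin{cases}
 1&\text{if }r=\sigma(\tau),\\
 1/k_M&\text{otherwise.}
 \end{cases}
\]
Its slope on the first interval is at most $1$.
On an interval of length $\ell$ belonging to a chain of height $k$, the slope is at least $1/(k\ell)$, and on the next interval it is at most $1/(k\ell)$.
So $f_\sigma$ is concave and strictly increasing.

For an integer $K\geq M+1$, let $\mathcal F_K$ be the set of evaluation functions $g$ such that, for some marking $\sigma$,
\begin{enumerate}
\item[(F1)] $g=f_\sigma$ on $[0,\infty)$;
\item[(F2)] $g(-t)\leq-t^2$ for $0\leq t\leq K$;
\item[(F3)] $g(-k_{r-1})\leq-k_r$ for every chain $\tau$ of height at most $K$, where $r=\sigma(\tau)$.
\end{enumerate}
Clearly $\mathcal F_{K'}\subseteq\mathcal F_K$ for $K'\geq K$.
Let $b_K$ be the right endpoint of the last interval belonging to a chain of height at most $K$, and let $W_K=[-K,b_K]$.
These intervals increase to $\R$.

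\textit{Step 2: functions with few kinks admit marks.}
Let $\varphi$ be a continuous, increasing, piecewise affine function on $(-\infty,0]$ with $\varphi(0)=0$ and at most $2n+1$ kinks.
Suppose that it satisfies (F2) for $K$, and consider a chain of height at most $K$.
The $2n+2$ open intervals $(-k_r,-k_{r-2})$, $r=2,4,\ldots,M$, are disjoint, so one of them contains no kink.
For that $r$, put $\lambda=(k_{r-1}-k_{r-2})/(k_r-k_{r-2})$.
Then $1/k_r\leq\lambda\leq1$, and
\[
 \varphi(-k_{r-1})=\lambda\varphi(-k_r)+(1-\lambda)\varphi(-k_{r-2})\leq-\lambda k_r^2\leq-k_r.
\]
Thus every such chain can be marked so that (F3) holds for $\varphi$.
Taking $\varphi(t)=Kt$ and joining it to the resulting $f_\sigma$ shows that $\mathcal F_K\neq\varnothing$.

\textit{Step 3: if $K'\geq K$, $g\in\mathcal F_K$, and $Z\subseteq W_K$ has at most $2n$ points, then some $g'\in\mathcal F_{K'}$ equals $g$ on $Z$.}
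On $[-K,0]$, let $\varphi$ interpolate $g$ linearly at the points of $(Z\cap[-K,0])\cup\{-K,0\}$.
By concavity of $g$, the function $\varphi$ is concave, has slopes at least $1$, and satisfies $\varphi\leq g$.
Extend $\varphi$ affinely to the left of $-K$, with a slope that is at least $2K'$ and at least all its other slopes.
Then $\varphi$ is concave and has at most $2n+1$ kinks.
It satisfies (F2) for $K'$, because for $K\leq t\leq K'$,
\[
 \varphi(-t)\leq-K^2-2K'(t-K)\leq-t^2.
\]
Define a marking $\sigma'$ as follows.
For chains of height at most $K$, keep the marks of $g$; they satisfy (F3) for $\varphi$ since $\varphi\leq g$ on $[-K,0]$.
For heights in $(K,K']$, use Step 2 with $K'$ in place of $K$.
Mark the remaining chains arbitrarily.
Let $g'$ equal $\varphi$ on $(-\infty,0]$ and $f_{\sigma'}$ on $[0,\infty)$.
Then $g'\in\mathcal F_{K'}$.
It equals $g$ at the interpolation points and on $[0,b_K]$, and hence on $Z$.

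\textit{Step 4: the quasi-orderings.}
Let $|N|\leq n$.
Two allocations in $W_K^N$ involve at most $2n$ utility levels.
By Step 3 and the inclusion $\mathcal F_{K'}\subseteq\mathcal F_K$, the relations $\succsim_{\mathcal F_K}$ and $\succsim_{\mathcal F_{K'}}$ coincide on $W_K^N$ for all $K'\geq K$.
We may therefore define $\succsim_N$ on $X_N$ by requiring that it equal $\succsim_{\mathcal F_K}$ on $W_K^N$ for every $K$.
This is a quasi-ordering, and (a) holds.

\textit{Step 5: proof of (b).}
For a chain $\tau$ and $1\leq r\leq M$, let
\[
 I_{\tau,r}=\Bigl[-k_{r-1},\ -k_{r-1}+\frac{k_{r-1}}{k_r}\Bigr].
\]
Let $K\geq k_M$ and $g\in\mathcal F_K$.
Concavity and $g(0)=0$ give $g[I_{\tau,r}]\geq-g(-k_{r-1})/k_r$.
The right-hand side is at least $1/k_M$ by (F2), and at least $1$ for the marked index by (F3).
Moreover, $g[T_\tau]\geq1$ because one index is marked.
Hence
\begin{equation}\label{eq:two}
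 g[I_{\tau,r}]\geq g[T_{\tau,r}]\quad(1\leq r\leq M),\qquad g[T_\tau]\geq g(1)-g(0).
\end{equation}
Each inequality in \eqref{eq:two} compares one person's gain with another's loss, and it holds throughout $\mathcal F_K$ for all large $K$.
So $\succsim_N$ accepts the corresponding comparison, with the other individuals held fixed.
Any function $u$ that agrees with $\succsim_N$ thus satisfies \eqref{eq:two}, and therefore
\[
 u(1)-u(0)\leq\sum_{r=1}^Mu[I_{\tau,r}]\qquad\text{for every chain }\tau.
\]
Suppose $u$ is continuous, and let $\varepsilon>0$.
Starting from $k_0=1$, choose $k_1,\ldots,k_M$ in turn, each $k_r>k_{r-1}$ so large that $u[I_{\tau,r}]<\varepsilon/M$.
Then $u(1)-u(0)<\varepsilon$.
Hence $u(1)\leq u(0)$, and $u$ is not strictly increasing. \qed

\medskip\noindent
{\it Proof of Proposition 6.}
We may assume $m\geq3|N|$.
Put $R=9m^2$ and $L=2R+1$.
Consider the grid graph on the torus $V=(\Z/L\Z)^2$, with edge set $E$.
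Orient the edges rightward and upward, so that each vertex has two incoming and two outgoing edges.
For $\lambda\in\R^V$, let $(d\lambda)_e$ be the value of $\lambda$ at the head of $e$ minus its value at the tail.
For $u\in\R^E$, define
\[
 J(u,\lambda)=\|u-d\lambda\|_1-\frac1{|V|}\sum_{v\in V}\lambda_v,
 \qquad
 q(u)=\inf\{J(u,\lambda)\mid|\supp\lambda|\leq R\}.
\]

\textit{Step 1: if $|\supp u|\leq p\leq m$, with $p$ an integer, and $|\supp\lambda|\leq2R$, then $J(u,\lambda')\leq J(u,\lambda)$ for some $\lambda'$ with $|\supp\lambda'|\leq9p^2$.}
Suppose $U=\supp\lambda$ has more than $9p^2$ elements.
Let $B$ be the number of edges with exactly one end in $U$.
Since $|U|<L$, every row and every column that meets $U$ contains such an edge.
Hence $|U|\leq B^2$, so $B\geq3p+1$.

Put $t=\min_{v\in U}|\lambda_v|$ and $\lambda'=\lambda-t\sgn\lambda$.
Both $\lambda'_v=\sgn(\lambda_v)\max\{|\lambda_v|-t,0\}$ and $\sgn\lambda_v$ are nondecreasing functions of $\lambda_v$.
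Therefore
\[
 |(d\lambda)_e|=|(d\lambda')_e|+t\,|(d\sgn\lambda)_e|\qquad(e\in E).
\]
Replace $\lambda$ by $\lambda'$ in $J$.
No term with $u_e=0$ increases, and at least $B-p$ of these terms fall by at least $t$.
Each of the at most $p$ terms with $u_e\neq0$ rises by at most $2t$.
The linear term rises by at most $t$.
The total change is at most $t(-B+3p+1)\leq0$, and the support has become strictly smaller.
Repeating this operation proves the claim.

\textit{Step 2: properties of $q$.}
Step 1 with $p=0$ gives $q(0)=0$.
Since $|J(u,\lambda)-J(u',\lambda)|\leq\|u-u'\|_1$, the function $q$ is finite and continuous, and $q(u)\leq\|u\|_1$.
It is also positively homogeneous.

Let $A\subseteq E$ with $|A|\leq m$, and identify $\R^A$ with the vectors supported in $A$.
If $u,u'\in\R^A$ and $\lambda,\lambda'$ have supports of size at most $R$, Step 1 gives
\[
 q(u+u')\leq J(u+u',\lambda+\lambda')\leq J(u,\lambda)+J(u',\lambda').
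\]
So $q$ is sublinear on $\R^A$.
As $q\leq\|\cdot\|_1$, there is a nonempty set $K_A\subseteq[-1,1]^A$ with
\begin{equation}\label{eq:support}
 q(u)=\max_{c\in K_A}c\cdot u\qquad(u\in\R^A).
\end{equation}
Finally, if $1_v$ is the indicator of the vertex $v$, then
\begin{equation}\label{eq:negative}
 q(d1_v)\leq J(d1_v,1_v)=-1/|V|<0.
\end{equation}

\textit{Step 3: the quasi-ordering.}
A \textit{circulation} is a vector $w\in\R^E$ with $w\cdot d1_v=0$ for all $v$.
For distinct edges $e,e'$, some unit square contains $e$ but not $e'$, so some circulation has $w_e\neq w_{e'}$.
A real vector space is not a finite union of proper subspaces.
Hence there is a circulation $w$ with pairwise distinct coordinates.

Let $g_0(t)=t-\exp(-t)$.
This is a bijection of $\R$ with $g_0'>0$ and $g_0''<0$.
Put $t_e=g_0^{-1}(w_e)$, and choose smooth functions $\phi_e$ with pairwise disjoint compact supports and $\phi_e(t_e)=1$.
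Fix $\varepsilon>0$ so small that
\[
 g_c=g_0-\varepsilon\sum_{e\in E}c_e\phi_e
\]
is an evaluation function for every $c\in[-1,1]^E$.
For $\nu\in\mathcal E_0$, let $\Phi(\nu)=(\int\phi_e\,d\nu)_{e\in E}$.
Define
\begin{equation}\label{eq:relation}
 \bx\succsim_N\by\Longleftrightarrow\int g_0\,d\nu\geq\varepsilon q(\Phi(\nu)),\qquad\text{where }\nu=\mu_{\bx}-\mu_{\by}.
\end{equation}

A set $S$ of at most $m$ levels meets the supports of at most $m$ of the functions $\phi_e$.
Let $A$ be the set of these edges.
By \eqref{eq:support}, the family $\{g_c\mid c\in K_A\}$ represents $\succsim_N$ on $S$.
This proves (b).

Each instance of reflexivity, transitivity, Separability, Impartiality, Strong Pareto, or Pigou--Dalton involves at most $3|N|\leq m$ levels, so all these properties follow from (b).
The graph is closed because $q$ is continuous.
Since $q\leq\|\cdot\|_1$, the relation $\succsim_N$ contains the relation defined by the finite family $\{g_c\mid c\in\{-1,1\}^E\}$.
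By Proposition 4, it therefore satisfies No Absolute Priority.
This proves (a).

\textit{Step 4: proof of (c).}
For a vertex $v$ with incoming edges $e_1,e_2$ and outgoing edges $e_3,e_4$, let
\[
 \bx^v=(t_{e_1},t_{e_2},0,\ldots,0),\qquad\by^v=(t_{e_3},t_{e_4},0,\ldots,0),\qquad\nu_v=\mu_{\bx^v}-\mu_{\by^v}.
\]
Then $\Phi(\nu_v)=d1_v$ and $\int g_0\,d\nu_v=w\cdot d1_v=0$.
By \eqref{eq:negative}, the inequality in \eqref{eq:relation} is strict for this pair.
The comparison is thus still accepted after a coordinate of $\bx^v$ is lowered slightly.
A strictly increasing function $g$ that agrees with $\succsim_N$ must then satisfy $\int g\,d\nu_v>0$ for every $v$.
But each edge enters one vertex and leaves one vertex, so $\sum_v\nu_v=0$.
This is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem[Alon and Lehrer(2014)]{AlonLehrer2014}
Alon, S. and Lehrer, E. (2014).
Subjective multi-prior probability: A representation of a partial likelihood relation.
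\textit{Journal of Economic Theory}, 151:476--492.

\bibitem[Blackorby et~al.(2005)]{BBD2005}
Blackorby, C., Bossert, W., and Donaldson, D. (2005).
\textit{Population Issues in Social Choice Theory, Welfare Economics, and Ethics}.
Cambridge University Press.

\bibitem[Borie(2016)]{Borie2016}
Borie, D. (2016).
Additively separable preferences without the completeness axiom: An algebraic approach.
GREDEG Working Paper 2016-11.

\bibitem[Dalton(1920)]{Dalton1920}
Dalton, H. (1920).
The measurement of the inequality of incomes.
\textit{Economic Journal}, 30:348--361.

\bibitem[Debreu(1959)]{Debreu1959}
Debreu, G. (1959).
Topological methods in cardinal utility theory.
Cowles Foundation Discussion Paper 76.

\bibitem[Dubra et~al.(2004)]{DMO2004}
Dubra, J., Maccheroni, F., and Ok, E.~A. (2004).
Expected utility theory without the completeness axiom.
\textit{Journal of Economic Theory}, 115:118--133.

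\bibitem[Fleurbaey and Tungodden(2010)]{FT2010}
Fleurbaey, M. and Tungodden, B. (2010).
The tyranny of non-aggregation versus the tyranny of aggregation in social choices: A real dilemma.
\textit{Economic Theory}, 44:399--414.

\bibitem[Fritz(2017)]{Fritz2017}
Fritz, T. (2017).
Resource convertibility and ordered commutative monoids.
\textit{Mathematical Structures in Computer Science}, 27:850--938.

\bibitem[Harrison-Trainor et~al.(2016)]{HHI2016}
Harrison-Trainor, M., Holliday, W.~H., and Icard, T.~F. (2016).
A note on cancellation axioms for comparative probability.
\textit{Theory and Decision}, 80:159--166.

\bibitem[Kolaitis and Vardi(1995)]{KV1995}
Kolaitis, P.~G. and Vardi, M.~Y. (1995).
On the expressive power of Datalog: Tools and a case study.
\textit{Journal of Computer and System Sciences}, 51:110--134.

\bibitem[Kraft et~al.(1959)]{KPS1959}
Kraft, C.~H., Pratt, J.~W., and Seidenberg, A. (1959).
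Intuitive probability on finite sets.
\textit{Annals of Mathematical Statistics}, 30:408--419.

\bibitem[McCarthy et~al.(2021)]{MMT2021}
McCarthy, D., Mikkola, K., and Thomas, T. (2021).
Expected utility theory on mixture spaces without the completeness axiom.
\textit{Journal of Mathematical Economics}, 97:102538.

\bibitem[Miyagishima et~al.(2026)]{MUY}
Miyagishima, K., Uchida, E., and Yoshida, K. (2026).
Separable social welfare evaluation without completeness.
arXiv preprint, November 2026.

\bibitem[Maskin(1978)]{Maskin1978}
Maskin, E. (1978).
A theorem on utilitarianism.
\textit{Review of Economic Studies}, 45:93--96.

\bibitem[Pivato(2013)]{Pivato2013}
Pivato, M. (2013).
Multiutility representations for incomplete difference preorders.
\textit{Mathematical Social Sciences}, 66:196--220.

\bibitem[R\'{\i}os Insua(1992)]{RiosInsua1992}
R\'{\i}os Insua, D. (1992).
On the foundations of decision making under partial information.
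\textit{Theory and Decision}, 33:83--100.

\bibitem[Scott(1964)]{Scott1964}
Scott, D. (1964).
Measurement structures and linear inequalities.
\textit{Journal of Mathematical Psychology}, 1:233--247.

\bibitem[Scott and Suppes(1958)]{ScottSuppes1958}
Scott, D. and Suppes, P. (1958).
Foundational aspects of theories of measurement.
\textit{Journal of Symbolic Logic}, 23:113--128.

\bibitem[Tseitin(1968)]{Tseitin1968}
Tseitin, G.~S. (1968).
On the complexity of derivation in propositional calculus.
In Slisenko, A.~O., editor, \textit{Studies in Constructive Mathematics and Mathematical Logic, Part II}.

\end{thebibliography}

\end{document}
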